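\documentclass[prb,aps,reprint,amssymb]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{First-order transition between atomic and quartet phases of
four-component lattice fermions at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study polarized spin-3/2 fermions with strong SU(4) symmetric attraction on hypercubic lattices of dimension $d\ge2$, including arrays of weakly coupled chains. Segregation of quartets from unbound atoms has been observed numerically in the ground state of a single chain. We prove that for $d\ge2$ segregation is a true first-order transition, which survives up to a temperature that does not decrease to zero with growing attraction. A ferromagnetic gas of atoms coexists with a quartet insulator doped by mobile trions. At quarter filling no homogeneous equilibrium state exists for polarizations $0<p<p_*$, where $p_*\approx0.325$ on the square lattice and $p_*\to0.54$ for weakly coupled chains. The free energy reduces to that of an ideal spinless Fermi gas up to exponentially small thermal corrections, and the ground-state energy is obtained exactly at finite coupling.
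\end{abstract}

\maketitle

\textit{Introduction.} --- Fermionic atoms with more than two internal states can be held in optical lattices, and in alkaline-earth-like species their collisions hardly depend on the spin.\cite{Gorshkov,Pagano} If the interaction is attractive, such atoms bind into molecules of several sizes. A spin imbalance then forces particles of very different mobility to share the lattice, and one has to ask whether they mix.

For four components, quartet formation in the spin-balanced chain is well understood,\cite{Wu,Lecheminant,Roux} and the polarized continuum gas has been solved by the Bethe Ansatz.\cite{Guan} Szirmai, Barcza, S\'olyom, and Legeza\cite{Szirmai} treated the polarized SU(4) Hubbard chain at quarter filling by bosonization and by density matrix renormalization group calculations on up to 72 sites. At strong attraction they found that the heavy molecules separate in space from the unbound atoms. Demixing has also been reported away from the SU(4) symmetric point\cite{Barcza} and in numerical studies of three components.\cite{Luscher,Titvinidze} Rigorous results and recent work on quartet superconductivity in higher dimensions concern the model without a field.\cite{Yoshida,Wan}

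The segregation of Ref.~\onlinecite{Szirmai} is a numerical finding about the ground state of a chain, where no transition can survive at positive temperature.\cite{Araki} The closest rigorous results are the proofs of ground-state segregation in the Falicov-Kimball model by Freericks, Lieb, and Ueltschi,\cite{FLU} and in the strongly asymmetric Hubbard model by Ueltschi.\cite{Ueltschi04} Both have a mass imbalance built into the Hamiltonian, and neither establishes a transition at positive temperature. The standard contour expansions\cite{BKU,DFF} start from classical ground states. They do not directly cover our problem, in which both phases are metals and the surface tension comes from the Fermi sea.

In this paper we prove the existence of the transition for the Hamiltonian of Ref.~\onlinecite{Szirmai} on $\mathbb Z^d$,
\begin{equation}
\label{eq:ham}
{\cal H}=\sum_{\langle xy\rangle}{\cal T}_{xy}
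+\frac U2\sum_x\hat n_x^2-B\sum_x\hat S_x ,\qquad U<0 .
\end{equation}
Here ${\cal T}_{xy}=-t_{xy}\sum_\alpha(\hat c^\dagger_{\alpha,x}\hat c_{\alpha,y}+{\rm H.c.})$ with $\alpha=\pm1/2,\pm3/2$, $\hat n_x=\sum_\alpha\hat n_{\alpha,x}$, and $\hat S_x=\sum_\alpha\alpha\hat n_{\alpha,x}$. The hopping $t_{xy}$ equals $t_j>0$ on bonds in direction $j$, and the $t_j$ are arbitrary. The filling $n$ and the polarization $p$ are the averages of $\hat n_x$ and $\hat S_x$. We put
\begin{equation}
W=2\sum_jt_j,\quad \delta=|U|-B,\quad E_F=W-\tfrac32\delta .
\end{equation}

We call a site \emph{light} if it is empty or holds a single $\alpha=3/2$ atom. We call it \emph{heavy} if it holds a quartet, or a trion lacking $\alpha=-3/2$. Let $\sigma_x=+1$ on light sites, $-1$ on heavy sites, and $0$ otherwise. A lattice of light sites is an ideal spinless Fermi gas. We denote by $P_0$ and $\rho$ the pressure and the density of this gas for the band
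\begin{equation}
E_k=\tfrac32\delta-2\sum_jt_j\cos k_j
\end{equation}
at zero chemical potential and temperature $T=1/\beta$.

Let $P(\mu,B)$ be the pressure of the full model. An equilibrium state is a translation-invariant state that minimizes the grand potential per site. We call it homogeneous if it is ergodic, so that crystals and Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) states, averaged over translations, count as homogeneous.

\emph{Theorem.} Let $d\ge2$, and let $\delta$ range over a closed subinterval of
\begin{equation}
\label{eq:window}
2W/7<\delta<2W/3 .
\end{equation}
There are positive constants $U_0,T_0,C,a$, depending only on the hoppings and the subinterval, such that the following holds at $\mu=2U$ for all $|U|>U_0$ and $0<T<T_0$, with $\epsilon=Ce^{-a/T}$.

(i) The pressure satisfies $0\le P-P_0\le\epsilon$.

(ii) As $\mu$ crosses $2U$, the filling jumps from $\rho+O(\epsilon)$ to $4-\rho+O(\epsilon)$.

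(iii) Every equilibrium state has $p=3\rho/2+O(\epsilon)$, and $\langle\sigma_x\sigma_y\rangle\ge1-\epsilon$ for all $x\ne y$.

To state the consequence for fixed $n$ and $p$, let $p_*$ be $3/2$ times the fraction of the Brillouin zone in which $2\sum_jt_j\cos k_j>3W/7$. On the isotropic square lattice $p_*\approx0.325$. For vanishing interchain hopping $p_*\to(3/2\pi)\arccos(3/7)\approx0.54$.

\emph{Corollary.} Let $d\ge2$, $0<p<p_*$, and $2p/3<n<4-2p/3$, a range that contains quarter filling, $n=1$. For $|U|$ above a threshold and $T$ below a threshold independent of $U$, no homogeneous equilibrium state has these values of $n$ and $p$. The canonical free energy per site, without the Zeeman term, is exactly linear in the filling around $n$ and equals
\begin{equation}
\label{eq:eos}
{\cal F}(n,p)=U(2n-p)+{\cal F}_0(2p/3)+O(\epsilon).
\end{equation}
Here ${\cal F}_0(\rho)$ is the free energy per site of spinless fermions of density $\rho$ in the band $-2\sum_jt_j\cos k_j$. At $T=0$ the error term vanishes.

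We first classify the local states and bound the energy of a domain wall in an ideal gas. We then carry this bound over to the interacting system, use it in a Peierls argument, and derive the thermodynamic statements and their observable consequences. All constants below depend only on the hoppings and the interval of $\delta$.

\textit{Local states.} --- Let $K={\cal H}-2U\sum_x\hat n_x$. A site with $n$ fermions and spin projection $S$ has the energy
\begin{equation}
\frac\delta2\,n(4-n)+B\Big[\frac{n(4-n)}2-S\Big]
\end{equation}
in $K$. The bracket is a nonnegative integer that vanishes when the $n$ highest spin projections are occupied. These five states are the empty site, the atom, the pair, the trion, and the quartet. Their energies are $0$, $3\delta/2$, $2\delta$, $3\delta/2$, and $0$. The other eleven states have energies of at least $B$, and we call them excited.

Each site thus carries one of four \emph{labels}: light, heavy, pair, or excited. We refer to pair and excited sites as defects. The transformation
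\begin{equation}
\label{eq:ph}
\hat c_{\alpha,x}\to(-1)^{x_1+\dots+x_d}\,\hat c^\dagger_{-\alpha,x}
\end{equation}
takes $(n,S)$ to $(4-n,S)$. It exchanges light and heavy and keeps the other two labels. It preserves the on-site energy, and it preserves ${\cal T}_{xy}$ when applied to both $x$ and $y$.

A bond is a \emph{wall bond} unless its ends are both light or both heavy. Let $\Pi_{xy}$ be the corresponding projector. Between light sites only $\alpha=3/2$ fermions can hop, and between heavy sites only $\alpha=-3/2$ fermions. Neither process changes a label. Since ${\cal T}_{xy}$ is Hermitian, it commutes with $\Pi_{xy}$, so a hop on a wall bond leaves that bond a wall bond.

A hop between two configurations of a bond without excited sites must exchange the occupations $n$ and $n+1$. On a wall bond this allows only pair-atom and pair-trion exchange. Let $\pi_x$ project on the pair, and $o_x$ on the atom and the trion. The exchange terms are then bounded in either direction by $t_{xy}(\pi_xo_y+o_x\pi_y)$.

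To bound the rest, let $\Pi'_{xy}\le\Pi_{xy}$ project on the states with an excited end. Since $\|{\cal T}_{xy}\|\le2W$, the Schwarz inequality bounds the remaining part of ${\cal T}_{xy}\Pi_{xy}$ in either direction by $\eta\Pi_{xy}+(4W^2/\eta+2W)\Pi'_{xy}$, for any $\eta>0$. Hence for every $c>0$ there are $\theta>0$ and $B_0$ such that
\begin{equation}
\label{eq:hop}
z\sum{\cal T}_{xy}\Pi_{xy}\ge-\sum t_{xy}(\pi_xo_y+o_x\pi_y)-\frac c8w-B_0q
\end{equation}
for all real $z$ with $|z|\le e^\theta$. The sums run over any set of bonds, $w$ counts the wall bonds in it, and $q$ counts the excited sites on them. It suffices to choose $(e^\theta-1)W+e^\theta\eta\le c/8$. The pair exchange in Eq.~\eqref{eq:hop} is of first order in the hopping and does not become small at large $|U|$.

\textit{Wall energy.} --- Let $h$ be the one-particle Hamiltonian with the band $E_k$ on a large torus. Its lowest eigenvalue is $-E_F$. Define
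\begin{equation}
\Phi(E)=-T\ln(1+e^{-\beta E}),\qquad\Omega(h')=\Tr\Phi(h'),
\end{equation}
and $\varphi=-\Phi(-E_F)\le E_F+T\ln2$. The function $\Phi$ is negative, increasing, and concave, and $\Phi'=f$ is the Fermi function. Therefore $\Omega$ is concave in $h'$.

Consider a label configuration $\omega$ with $w$ wall bonds and $m$ pair sites. Form $h_\omega$ from $h$ by deleting the hopping on all wall bonds and adding the potential $-t_{xy}$ at both ends of every bond that touches a pair site. We show that, for some $c>0$ and all sufficiently low $T$,
\begin{equation}
\label{eq:wall}
\Omega(h_\omega)-\Omega(h)+(2\delta+\varphi)m\ge cw .
\end{equation}

We will use twice the following estimate. Let $A$ and $A'$ be self-adjoint, let ${\cal J}$ map the space of $A'$ to that of $A$, and let $F'(E)=\int\gamma(s)e^{isE}ds$. Duhamel's formula gives $\|e^{isA}{\cal J}-{\cal J}e^{isA'}\|\le|s|\,\|A{\cal J}-{\cal J}A'\|$, and hence
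\begin{equation}
\label{eq:comm}
\|F(A){\cal J}-{\cal J}F(A')\|\le\|\gamma\|_1\,\|A{\cal J}-{\cal J}A'\| .
\end{equation}
For the Fermi function $\gamma$ has a single sign, so that $\|\gamma\|_1=|f'(0)|=\beta/4$.

\emph{First bound.} Let $h(g)$ be $h$ with the hopping on wall bonds multiplied by $g$. We claim that
\begin{equation}
\label{eq:flu}
\Omega(h(0))-\Omega(h)\ge c_0w
\end{equation}
with $c_0>0$. An inequality of this type was proved for isotropic hopping in Ref.~\onlinecite{FLU}. We give a short proof that allows anisotropy.

Divide the sites into classes: the light sites, the heavy sites, and each defect on its own. The wall bonds are exactly the bonds between different classes. As $h(0)$ is block diagonal, the concave function $\Omega(h(g))$ has zero slope at $g=0$ and does not increase for $g>0$. Thus, for $0<\eta<1$,
\begin{equation}
\Omega(h(0))-\Omega(h)\ge\int_{1-\eta}^1dg\sum_{\rm wall}2t_{xy}f(h(g))_{xy} .
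\end{equation}
Choose smooth functions $f_\pm$ with compactly supported derivatives such that $f_-\le f\le f_+$ for all $T<T_0$. With $\psi_\pm=(|x\rangle\pm|y\rangle)/\sqrt2$ and $\|h(g)-h\|\le\eta W$, Eq.~\eqref{eq:comm} for ${\cal J}=1$ gives
\begin{multline}
2f(h(g))_{xy}\ge\langle\psi_+|f_-(h)|\psi_+\rangle\\
-\langle\psi_-|f_+(h)|\psi_-\rangle-C_1\eta ,
\end{multline}
where $C_1$ depends on $f_\pm$ but not on $T$.

By lowering $T_0$ we can take $f_\pm$ bounded and as close to the step function as we wish outside an arbitrarily small interval around zero. On a large torus the difference of the two expectation values is then as close as we wish to $2\int_{E_k<0}\cos k_j\,d^dk/(2\pi)^d$, where $j$ is the direction of the bond. Integrating over $k_j$ first shows that this is positive, since the Fermi sea is neither empty nor full. Fixing $f_\pm$ first and $\eta$ afterwards proves Eq.~\eqref{eq:flu}.

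The potential in $h_\omega$ is negative with trace at least $-2Wm$, and $0\le\Phi'\le1$. We obtain
\begin{equation}
\label{eq:first}
\Omega(h_\omega)-\Omega(h)\ge c_0w-2Wm .
\end{equation}

\emph{Second bound.} The operator $\Delta=h+E_F$ is the lattice Laplacian,
\begin{equation}
\Delta=\sum_{\langle xy\rangle}\Delta_{xy},\quad
\Delta_{xy}=t_{xy}(|x\rangle-|y\rangle)(\langle x|-\langle y|).
\end{equation}
Let $\Delta_{\rm p}$ be the part of this sum over the bonds that touch pair sites. Then $h_\omega$ is the block-diagonal part of $h-\Delta_{\rm p}$ with respect to the classes. Taking this part is an average over gauge transformations, so concavity gives $\Omega(h_\omega)\ge\Omega(h-\Delta_{\rm p})$.

Write $\Delta_{\rm p}=\Delta^{1/2}Q\Delta^{1/2}$ with $0\le Q\le1$, where $Q$ vanishes on constant functions and $\Delta^{-1}$ is taken on their complement. By translation invariance $\Tr\Delta^{-1}\Delta_{xy}$ depends only on the direction of the bond. The sum of these numbers over all bonds is the rank of $\Delta$ (Foster's theorem), so their sum over the $d$ directions is less than one. Each pair site touches two bonds per direction, whence $\Tr Q\le2m$.

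Suppose first that $Q$ is a projector of rank $\nu$. All eigenvalues of $h-\Delta^{1/2}Q\Delta^{1/2}$ are at least $-E_F$, and the $(i+\nu)$th is at least the $i$th eigenvalue of $h$. As $\Phi$ is negative and increasing, $\Omega$ is lowered by at most $\nu\varphi$. A general $Q$ is an average of its spectral projectors $\mathbf 1(Q>u)$, $0<u<1$, whose mean rank is $\Tr Q$. By concavity,
\begin{equation}
\label{eq:second}
\Omega(h_\omega)-\Omega(h)\ge-2\varphi m .
\end{equation}

The interval \eqref{eq:window} is equivalent to $0<E_F<2\delta$. We can therefore choose $T_0$ and $0<\vartheta<1$ so that $\varphi+2\vartheta W\le2\delta$. Adding Eqs.~\eqref{eq:first} and \eqref{eq:second} with weights $\vartheta$ and $1-\vartheta$ proves Eq.~\eqref{eq:wall} with $c=\vartheta c_0$. This $c$ fixes $\theta$ and $B_0$ in Eq.~\eqref{eq:hop}. We choose $U_0$ so that $B\ge B_0+T_0\ln11$.

\textit{Erasing the walls.} --- Take a torus of $L^d$ cubic blocks of side
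\begin{equation}
\ell=\lceil4\beta W^2/c\rceil\ge2,
\end{equation}
with $L$ even and large. Distances are measured in the maximum norm, and two blocks touch if they share at least a corner. A block is \emph{quiet} if the sites within distance one of it, its own included, are all light or all heavy. As a boundary condition we require the \emph{frame}, made of the blocks with a vanishing coordinate, to be quiet and light.

Restricting a Hamiltonian to a subspace will mean projecting it from both sides. By the min-max principle this can only lower its partition function. For the proof of (iii) we allow the perturbation
\begin{equation}
\label{eq:lambda}
K_\lambda=K-\lambda\sum_x(1-\sigma_x\sigma_{x+r}),\quad 0\le\lambda\le\frac c{32|r|_1},
\end{equation}
with a fixed $r\neq0$. Let $Z$ be the partition function of $K_\lambda$ with the frame condition.

Let $X$ be a union of $M$ blocks outside the frame. Its \emph{collar} consists of the other blocks that touch it. Restrict $K_\lambda$ further to the states with a quiet collar, and write it as $K^0+V$, where $V=\sum{\cal T}_{xy}\Pi_{xy}$ runs over the bonds inside $X$. Let $w$ count the wall bonds inside $X$. We prove that, for real $z$ and $\xi$ with $|z|\le e^\theta$ and $\xi\le c/8$,
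\begin{equation}
\label{eq:erase}
\Tr e^{-\beta(K^0+zV-\xi w)}\le\sum_\omega Z^*_\omega\,e^{-\beta cw(\omega)/2}.
\end{equation}
The sum runs over the allowed label configurations in $X$. Each $Z^*_\omega\le Z$ is the partition function of $K_\lambda$ restricted to a sector with no wall bond in $X$.

By Eq.~\eqref{eq:hop}, the operator in the exponent is bounded below by
\begin{equation}
\label{eq:static}
K^0-\sum t_{xy}(\pi_xo_y+o_x\pi_y)-\frac c4w-B_0q ,
\end{equation}
which conserves the labels in $X$. Let $F_\omega$ be its free energy in the sector $\omega$. We estimate $F_\omega$ in two steps.

\emph{Flipping the domains.} Put $\tilde\sigma_x=1$ on light sites and $\tilde\sigma_x=-1$ on all others. Define $u_{xy}=\tilde\sigma_x\tilde\sigma_y$ on bonds inside $X$, and $u_{xy}=1$ on all other bonds. No wall bond touches the collar, so $u_{xy}=\tilde\sigma_x\tilde\sigma_y$ holds throughout $X$ and its collar. Every plaquette containing a bond with $u_{xy}=-1$ lies in this region. Hence the product of $u$ around any plaquette is one.

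Cut the torus along the frame and view $X$ as a subset of a cube in $\mathbb Z^d$. There are then signs $s_x$ with $u_{xy}=s_xs_y$. For $d\ge2$ the outside of the cube is connected, so we can take $s_x=1$ on the frame. The configuration $\sigma^*_x=s_x\tilde\sigma_x$ is constant on each connected component of the union of $X$ and its collar.

Let $K_*$ be $K_\lambda$ restricted to the sector with a quiet collar and the labels $\sigma^*$ in $X$, and let $Z^*_\omega$ be its partition function. In $X$ and its collar each site now carries a single fermion mode $a_x$. This is $\hat c_{3/2,x}$ on light sites, and its image under Eq.~\eqref{eq:ph} on heavy sites.

Extend $\omega$ to the torus by keeping its defects and making every other site light or heavy according to $s_x$. The wall bonds of this extension are precisely those of $\omega$ in $X$. With the corresponding $h_\omega$, set
\begin{equation}
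v=\sum_{x,y\in X}(h_\omega-h)_{xy}\,a^\dagger_xa_y .
\end{equation}

Now apply the transformation \eqref{eq:ph} on the sites with $s_x=-1$ only. Every bond leaving this set is a wall bond in $X$, and the operator \eqref{eq:static} has no hopping there. The collar stays quiet, and the frame is not affected. Apart from the constant $-cw/4$, the transformed operator differs from $K_*+v$ in only two respects.

First, the defects in $X$ are replaced by fermion modes. These sites are decoupled in both operators. A pair site has energy $2\delta$ in the former and free energy $\Phi(-E_F)=-\varphi$ in the latter. An excited site has free energy at least $B-B_0-T\ln11\ge0$ in the former and a negative one in the latter.

Second, the sum in Eq.~\eqref{eq:lambda} changes. There are at most $|r|_1w$ sites with $s_x\ne s_{x+r}$, and at most $w/2$ defects in $X$. The sum therefore changes by at most $4|r|_1w$, which costs at most $cw/8$. Writing $F(\cdot)$ for the free energy, we have shown that
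\begin{equation}
\label{eq:flip}
F_\omega\ge F(K_*+v)+(2\delta+\varphi)m-\tfrac38cw .
\end{equation}

\emph{Comparison with the ideal gas.} The operator $K_*$ is fully interacting beyond the collar, but this has little effect on the cost of $v$. For $0\le g\le1$ let $\langle\cdot\rangle$ be the Gibbs state of $K_*+gv$, and put $h_g=h+g(h_\omega-h)$. On operators define
\begin{equation}
(A,A')=\langle A^\dagger A'+A'A^\dagger\rangle,\quad{\cal L}A=[A,K_*+gv].
\end{equation}
In an eigenbasis one checks that ${\cal L}$ is self-adjoint and that $\langle A^\dagger A'\rangle=(A,f({\cal L})A')$. The $a_x$ are orthonormal in this scalar product.

Fix equal or neighboring sites $x,y\in X$, and define
\begin{equation}
{\cal J}|x'\rangle=\chi_{x'}a_{x'},\quad
\chi_{x'}=\max\Big\{0,\,1-\frac{{\rm dist}(x',\{x,y\})}\ell\Big\}.
\end{equation}
If $\chi_{x'}>0$, then $x'$ and its neighbors lie in $X$ or its collar. Their labels are fixed, and $a_{x'}$ changes no label, so ${\cal L}a_{x'}=\sum_{y'}(h_g)_{x'y'}a_{y'}$ exactly. The matrix elements of ${\cal LJ}-{\cal J}h_g$ are thus $(\chi_{x'}-\chi_{y'})(h_g)_{x'y'}$, and its norm is at most $W/\ell$. Equation~\eqref{eq:comm} yields
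\begin{equation}
|\langle a^\dagger_xa_y\rangle-f(h_g)_{xy}|\le\frac{\beta W}{4\ell}.
\end{equation}

The derivatives of $F(K_*+gv)$ and $\Omega(h_g)$ with respect to $g$ are the sums of these two quantities against $(h_\omega-h)_{xy}$. Since $\sum_{x,y}|(h_\omega-h)_{xy}|\le2Ww$, integration over $g$ and the choice of $\ell$ give
\begin{equation}
\label{eq:local}
F(K_*+v)-F(K_*)\ge\Omega(h_\omega)-\Omega(h)-\tfrac18cw .
\end{equation}
Equations~\eqref{eq:wall}, \eqref{eq:flip}, and \eqref{eq:local} imply $F_\omega\ge F(K_*)+cw/2$, which proves Eq.~\eqref{eq:erase}.

A configuration $\omega$ is determined by its wall bonds, the labels at their ends, and at most one further sign per block. As $X$ contains at most $d\ell^dM$ bonds,
\begin{equation}
\label{eq:count}
\sum_\omega e^{-\beta cw/2}\le2^M(1+16e^{-\beta c/2})^{d\ell^dM}\le(2e)^M .
\end{equation}
The last step holds at low $T$ because $\ell$ grows only linearly with $\beta$.

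\textit{Long-range order.} --- Let $\Gamma_x$ project on the states in which $x$ is not light. We show that in the Gibbs state of $K_\lambda$ with the frame condition
\begin{equation}
\label{eq:lro}
\langle\Gamma_x\rangle\le C_2e^{-a\beta},
\end{equation}
uniformly in $x$, $L$, $U$, $r$, and $\lambda$.

Expand $\Tr\Gamma_xe^{-\beta K_\lambda}$ in a Dyson series in all the terms ${\cal T}_{x'y'}\Pi_{x'y'}$. The rest of $K_\lambda$ conserves the labels. We obtain an absolutely convergent sum over \emph{histories}, that is, label configurations that are periodic in imaginary time and change only at hops on wall bonds. Their weights need not be positive. A block is \emph{active} in a history if it fails to be quiet at some time. A \emph{contour} is a maximal set of active blocks connected by touching.

Each contour defines signs $s$ at time zero by the construction above. Their product over all contours equals $\tilde\sigma$, since the two have the same products on bonds and agree on the frame. If $x$ is not light at time zero, some contour therefore has $s_x=-1$. This contour meets both half-lines from $x$ parallel to the first axis, and we say that it surrounds $x$. Inclusion-exclusion gives the identity
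\begin{equation}
\label{eq:ie}
\Tr\Gamma_xe^{-\beta K_\lambda}=\sum_{G\ne\emptyset}(-1)^{|G|+1}R_G .
\end{equation}
Here $G$ runs over families of mutually nontouching contours that surround $x$. The number $R_G$ is the total weight of the histories with $x$ not light at time zero in which all members of $G$ occur as contours.

Fix $G$, and let $X$ be its union, with $M$ blocks. In the histories of $R_G$ the collar of $X$ is always quiet and every block of $X$ is active. Let $k$ be the number of hops on wall bonds in $X$, and let $\bar w$ be the time average of $w$. Then
\begin{equation}
\label{eq:geom}
M\le\Xi\equiv3^d\Big(2\bar w+\frac{8dk}\ell\Big).
\end{equation}

To see this, consider the set ${\cal E}$ of bonds in $X$ that are wall bonds at some time. The status of a bond changes only at a hop on an adjacent bond, which is a wall bond both before and after the hop. By periodicity, each connected component of ${\cal E}$ contains a wall bond at every time. There are thus at most $\bar w$ components. A hop affects fewer than $4d$ bonds, so $|{\cal E}|\le\bar w+4dk$.

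A component with $b$ bonds is covered by a walk of length $2b$. This walk splits into at most $1+2b/\ell$ pieces of length at most $\ell$, and each piece makes at most $3^d$ blocks active. Therefore $M\le3^d(\bar w+2|{\cal E}|/\ell)$, and Eq.~\eqref{eq:geom} follows from $\ell\ge2$.

To exploit this inequality in spite of the signs we use analyticity, an idea taken from Yarotsky's treatment of relatively bounded perturbations.\cite{Yarotsky} Let $R_G(\zeta)$ be the entire function obtained by multiplying each weight by $e^{\zeta\Xi}$. We impose the activity of the blocks by inclusion-exclusion over the sets $Y$ of blocks of $X$ that stay quiet, and resum the series:
\begin{equation}
\label{eq:tilt}
R_G(\zeta)=\sum_{Y}(-1)^{|Y|}\Tr\Gamma_xe^{-\beta(K^0+zV-\xi w)_Y}.
\end{equation}
Here $z=\exp(8d\,3^d\zeta/\ell)$ and $\xi=2\cdot3^d\zeta/\beta$. The subscript denotes restriction to the states in which the blocks of $Y$ are quiet. Choose
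\begin{equation}
a=\min\Big\{\frac c{16\cdot3^d},\ \frac{\theta W^2}{2d\,3^dc}\Big\}.
\end{equation}
On the line ${\rm Re}\,\zeta=a\beta$ we then have $|z|\le e^\theta$ and ${\rm Re}\,\xi\le c/8$.

For any matrix $A$, the Trotter formula and H\"older's inequality give $|\Tr\Gamma_xe^A|\le\Tr e^{(A+A^\dagger)/2}$. We apply this to each of the $2^M$ terms in Eq.~\eqref{eq:tilt}, drop the restriction to $Y$, and use Eqs.~\eqref{eq:erase} and \eqref{eq:count}. The result is $|R_G(\zeta)|\le(4e)^MZ$ on the line.

By Eq.~\eqref{eq:geom} and absolute convergence, $e^{-\zeta M}R_G(\zeta)$ is bounded in the half-plane ${\rm Re}\,\zeta\le a\beta$. The Phragm\'en-Lindel\"of principle carries the bound from the line to $\zeta=0$:
\begin{equation}
\label{eq:peierls}
|R_G|\le(4e^{1-a\beta})^MZ .
\end{equation}

A contour of $M$ blocks surrounding $x$ contains one of the first $M$ blocks along a half-line from $x$. At most $(3^de)^M$ connected sets of $M$ blocks contain a given block. Equations~\eqref{eq:ie} and \eqref{eq:peierls} now give
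\begin{equation}
\langle\Gamma_x\rangle\le\exp\Big[\sum_{M\ge1}M\big(4\cdot3^de^{2-a\beta}\big)^M\Big]-1 ,
\end{equation}
which proves Eq.~\eqref{eq:lro} at low $T$.

\textit{Thermodynamics.} --- We let $L\to\infty$ at fixed $T$, so that the frame does not affect the pressure. We use the following standard facts.\cite{Ruelle,Israel,ArakiMoriya} The pressure is convex and obeys the Gibbs variational principle. The values of $(n,p)$ in equilibrium states are its subgradients, and the canonical free energy is its Legendre transform. The ergodic components of an equilibrium state are equilibrium states. From here on, the constants in $\epsilon$ may change from line to line.

For (i), put $\lambda=0$, $z=1$, and $\xi=0$, and let $X$ be the whole complement of the frame. Then $\sigma^*$ is light everywhere, and every $Z^*_\omega$ is the partition function of the ideal gas, which is also a lower bound on $Z$. The frame fixes the free sign in Eq.~\eqref{eq:count}, so that
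\begin{equation}
0\le P-P_0\le16\,d\,Te^{-\beta c/2}.
\end{equation}

Apply this on a slightly larger interval of $\delta$. We have $\partial_BP_0=3\rho/2$ and $\partial_B^2P_0=O(\beta)$. Difference quotients in $B$ with step $e^{-\beta c/4}$ then show, by convexity, that $p=3\rho/2+O(\epsilon)$ in every equilibrium state.

On a light site $\hat n_x=2\hat S_x/3$. By Eq.~\eqref{eq:lro}, any limit of the states with the frame condition therefore provides a subgradient with $n=2p/3+O(\epsilon)$. Conversely, $n\ge2p/3$ in every state. The left derivative of $P$ with respect to $\mu$ is thus $\rho+O(\epsilon)$. The symmetry \eqref{eq:ph} gives the right derivative, and (ii) follows.

For (iii), let $P_\lambda$ be the pressure of $K_\lambda$ with $\lambda=c/(32|r|_1)$. In any equilibrium state of $K$ the variational principle gives
\begin{equation}
P_\lambda-P\ge\lambda\big(1-\langle\sigma_0\sigma_r\rangle\big).
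\end{equation}
On the other hand, $1-\sigma_x\sigma_y\le2\Gamma_x+2\Gamma_y$. Convexity in $\lambda$ and Eq.~\eqref{eq:lro} give $P_\lambda-P\le4\lambda C_2e^{-a\beta}$. Dividing by $\lambda$ yields a bound independent of $r$ and completes the proof of the theorem.

We turn to the corollary. At $T=0$, $3\rho/2$ decreases continuously from $p_*$ to zero across the interval \eqref{eq:window}. For $0<p<p_*$ and low $T$, we can therefore choose $B$ in this range so that $p$ is a subgradient of $P(2U,B)$ with respect to $B$.

At this field there is a subgradient $(n_-,p)$ with $n_-\le2p/3+\epsilon$. If $P(2U,B)$ is differentiable in $B$, this was shown above. Otherwise we take limits from points of differentiability on both sides and form a convex combination. By symmetry and convexity, $(n,p)$ is a subgradient for all $n_-\le n\le4-n_-$. On this segment
\begin{equation}
{\cal F}(n,p)=2Un+Bp-P=U(2n-p)-\delta p-P ,
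\end{equation}
which is linear in $n$.

The chosen $\delta$ maximizes $-\delta p-P$, while the maximum of $-\delta p-P_0$ is ${\cal F}_0(2p/3)$. Both maxima are attained where (i) holds, which proves Eq.~\eqref{eq:eos}. Since $U_0$ does not depend on $T$, we may let $T\to0$ at fixed $U$ and obtain the exact ground-state energy.

Finally, linearity in $n$ forces $\mu=2U$ in any equilibrium state with the given $n$ and $p$, and the field lies in the range above. In an ergodic state the average of $\langle\sigma_0\sigma_r\rangle$ over $r$ tends to $\langle\sigma_0\rangle^2$. By (iii), such a state is almost entirely light or almost entirely heavy. Its filling is within $O(\epsilon)$ of $2p/3$ or of $4-2p/3$, and therefore differs from $n$ at low $T$.

\textit{Observables.} --- Both phases have the same polarization up to $O(\epsilon)$. The light phase contains atoms at density $\rho=2p/3$, and the heavy phase contains trions at the same density. By the lever rule the heavy phase occupies the fraction $(n-\rho)/(4-2\rho)$ of the lattice. At quarter filling, the exclusive occupation numbers of atoms, trions, and quartets introduced in Ref.~\onlinecite{Szirmai} are consequently
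\begin{gather}
A_{3/2}=\frac{p(9-2p)}{6(3-p)},\qquad T_{3/2}=\frac{p(3-2p)}{6(3-p)},\nonumber\\
Q=\frac{(3-2p)^2}{12(3-p)},
\end{gather}
up to $O(\epsilon)$, while pairs have density $O(\epsilon)$. The segregated state is thus the counterpart of the mixed phase-separated state of that work, in which trions enter the quartet domains. A segregated state without trions does not occur in the regime of the corollary.

Averaged over large distances, $\langle\hat n_x\hat n_y\rangle-n^2$ tends to $(n-\rho)(4-\rho-n)+O(\epsilon)$. The static structure factor therefore has a forward peak of this weight. In a slowly varying trap, the local density approximation turns (ii) into a density step of height close to $4-2\rho$, with almost no change in the polarization.

The free energy of a lattice model with on-site interactions is analytic when $\beta$ times the hopping is small, regardless of the on-site terms.\cite{Ueltschi99} Together with the theorem, this places the highest temperature with a density jump between two constants that do not depend on $U$. In contrast, the interaction and the hopping of isolated quartets,\cite{Roux} of order $t^2/|U|$ and $t^4/|U|^3$, vanish at strong coupling.

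\textit{Concluding remarks.} --- We have proved that the polarized, strongly attractive SU(4) Hubbard model phase separates at finite temperature in every dimension $d\ge2$. Any nonzero hopping between chains is sufficient. The transition is driven by the kinetic energy that atoms and trions lose at a domain wall, which explains why its temperature scale is set by the hopping.

The constants $U_0$ and $T_0$ depend on the polarization and the anisotropy, and we have not evaluated them. In particular, we do not claim that the couplings simulated in Ref.~\onlinecite{Szirmai} lie within the proven range. The limit $p_*$ comes from the estimate \eqref{eq:second} and need not be optimal. The boundary between the segregated phase and the quartet-FFLO state at intermediate coupling remains open.

\end{document}
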